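\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple points on a rational normal curve]{On the cohomology of linear systems in $\PP^n$ with multiple points on a rational normal curve}
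\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linear systems, Fat points, Base locus, Secant varieties, Vanishing theorems}
\subjclass[2020]{Primary: 14C20. Secondary: 14F17, 14N07.}

\begin{abstract}
Consider a non-empty linear system in $\PP^n$ with any number of multiple points on a rational normal curve. We resolve its base locus by a sequence of smooth blow-ups and compute every cohomology group of every strict transform in the sequence. The last one is base point free and has no higher cohomology. This extends a theorem of Brambilla, Dumitrescu and Postinghel on $n+2$ general points, and for $n+3$ general points it proves the vanishing conjectured by Dumitrescu and Postinghel. For $n+4$ general points the vanishing fails in every dimension $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial interpolation in several variables asks for the dimension of the linear system $\LL=\LL_{n,d}(m_1,\dots,m_s)$ of complex hypersurfaces of degree $d$ in $\PP^n$ with multiplicity at least $m_i$ at given points $p_i$. The dimension exceeds the count of conditions by the speciality $h^1(\LL)$. One expects the speciality to be caused by the base locus, and hence to disappear when the base locus is removed. Brambilla, Dumitrescu and Postinghel put this as follows.

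\begin{question}[{\cite[Question 1.1]{BDP}}]\label{question}
Let $\LL$ be non-empty, and let $\wt D$ be the strict transform of its general member after the base locus has been blown up. Is $h^i(\wt D)=0$ for all $i\ge1$?
\end{question}

Their main theorem \cite[Theorem 4.6]{BDP} concerns $s\le n+2$ general points. They blow up the linear spaces in the base locus in order of increasing dimension. They show that the strict transform $D_{(r)}$ obtained at step $r$ has cohomology only in degrees $0$ and $r+1$, they compute $h^{r+1}(D_{(r)})$, and they find that the last strict transform has no higher cohomology. Dumitrescu and Postinghel \cite{DP1} obtained the same conclusions for more general points, under a bound on $\sum m_i-nd$ which ensures that all obstructions are linear.

With $n+3$ points non-linear obstructions appear. They are the rational normal curve $C$ through the points, its secant varieties, and the joins of these with spans of the points \cite{BDP2}. Dumitrescu and Postinghel studied the blow-up of these varieties and conjectured the corresponding vanishing \cite[Section 5]{DP2}; the cases established there are those without non-linear base locus. Later Laface, Postinghel and Santana S\'anchez \cite{LPS} computed $\dim\LL$ for any number of points on $C$. Their formula gives $h^0$, but not the higher cohomology on the blown-up spaces.

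In this paper we extend the cohomological theorem of \cite{BDP} to every non-empty linear system with any number of points on $C$. Theorem \ref{main} states that, when the joins in the base locus are blown up in order of increasing dimension,
\begin{itemize}
\item all centres are smooth and the last strict transform $\wt D$ is base point free;
\item $h^i(\wt D)=0$ for all $i\ge1$;
\item $D_{(r)}$ has cohomology only in degrees $0$ and $r+1$, and $h^{r+1}(D_{(r)})$ is an alternating sum of explicit contributions of the joins of dimension greater than $r$.
\end{itemize}
Thus Question \ref{question} has an affirmative answer for $s\le n+3$ general points. For $n\ge3$ this bound on the number of general points is optimal, see Proposition \ref{sharp}.

Several ingredients come from earlier work. The Hankel determinants that we use are, in essence, the generators of the Cox ring found by Castravet and Tevelev \cite{CT}. The fibrewise analysis of the blow-ups follows Bertram's treatment of secant varieties \cite{Be}. Counting sections by crossing secant loci one at a time goes back to Thaddeus \cite{Th}, and the boundary divisor in our vanishing argument is in the spirit of the log Fano structures of Araujo and Massarenti \cite{AM}. The main new steps are a decomposition lemma which gives base point freeness (Lemma \ref{decomposition}) and a description of the centres which gives their contributions (Proposition \ref{centre}).

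Section \ref{sec-base} introduces the joins and their equations. In Section \ref{sec-blow} we construct the blow-ups and study their centres. Section \ref{sec-main} contains the main theorem, its proof and two examples. In Section \ref{sec-final} we discuss $n+4$ general points.

\section{The joins in the base locus}\label{sec-base}

Until the statement of the main theorem we assume $s\ge n+3$, and we allow zero multiplicities. For the sake of induction we also allow $n=0,1$.

\subsection{Labels and joins}
Let $R_m$ be the space of binary forms of degree $m$. We regard points of $\PP^n$ as non-zero functionals $z\in R_n^*$, so that $C$ consists of the evaluations. Let $\ell_i\in R_1$ vanish at $p_i\in\PP^1$, and put $\ell_I=\prod_{i\in I}\ell_i$. For $P\in R_m$ let $z\cdot P\in R_{n-m}^*$ be the functional $\phi\mapsto z(P\phi)$. A non-zero form $P$ \emph{kills} $z$ if $z\cdot P=0$, that is, if $z$ lies in the span of the divisor of $P$ on $C$. It is \emph{minimal} for $z$ if moreover no proper divisor of $P$ kills $z$. Forms that differ by a scalar are identified here.

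If $\deg\lcm(P,P')\le n+1$, then the ideals $(P,P')$ and $(\gcd(P,P'))$ agree in degree $n$. Therefore
\begin{equation}\label{divides}
P\text{ minimal for }z,\quad z\cdot P'=0,\quad \deg\lcm(P,P')\le n+1\quad\Longrightarrow\quad P\mid P'.
\end{equation}

A \emph{label} is a pair $\alpha=(I,t)$ with $I\subseteq\{1,\dots,s\}$ and $t\ge0$. Put $\rho(\alpha)=|I|+2t$ and
\[
J_\alpha=\{z\in\PP^n:\ Q\ell_I\text{ kills }z\text{ for some }Q\in R_t\}.
\]
This is the join of $t$ copies of $C$ and of the points $p_i$, $i\in I$. It is all of $\PP^n$ if $\rho(\alpha)\ge n+1$. Otherwise, as is well known, it is irreducible of dimension $\rho(\alpha)-1$. The \emph{trivial} label $(\emptyset,0)$ gives the empty set. For $\beta=(I',t')$ we define
\begin{equation}\label{order}
\beta\le\alpha\iff t'+|I'\setminus I|\le t\iff |I\sd I'|\le\rho(\alpha)-\rho(\beta),
\end{equation}
where $\sd$ is the symmetric difference. In this case $J_\beta\subseteq J_\alpha$.

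The label of a form $P$ is $(I,\deg P-|I|)$, where $I=\{i:P(p_i)=0\}$. Let $J_\alpha^\circ$ be the set of points having a minimal form with label $\alpha$. A divisor of $Q\ell_I$, $Q\in R_t$, has label at most $(I,t)$. Hence $J_\alpha=\bigcup_{\beta\le\alpha}J_\beta^\circ$.

For a vector $u=(d,\lambda,a_1,\dots,a_s)\in{\mathbb R}^{s+2}$ put
\[
k_\alpha(u)=d-t\lambda-\sum_{i\in I}a_i,\qquad \eps(u)=(n+2)\lambda-2d-\sum_{i=1}^s(\lambda-a_i).
\]

\begin{lemma}\label{two}
Assume $0\le a_i\le\lambda$ for all $i$.
\begin{enumerate}
\item[(a)] If $\beta\le\alpha$, then $k_\beta(u)\ge k_\alpha(u)$.
\item[(b)] If a point has two distinct minimal forms, with labels $\alpha$ and $\beta$, then $k_\alpha(u)+k_\beta(u)\le-\eps(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{order}. In (b), \eqref{divides} gives $t+t'+|I\cup I'|\ge n+2$. So
\[
k_\alpha(u)+k_\beta(u)\le 2d-(t+t'+|I\cup I'|)\lambda+\sum_{i\in I\cup I'}(\lambda-a_i)\le-\eps(u).\qedhere
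\]
\end{proof}

\begin{definition}
A vector $u\in\ZZ^{s+2}$ is \emph{admissible} if $d\ge0$, $0\le a_i\le\lambda$ for all $i$, $\eps(u)\ge0$, and $k_\alpha(u)\le0$ whenever $\rho(\alpha)\ge n+1$. We denote by $\Delta(u)$ the set of non-trivial labels $\alpha$ with $k_\alpha(u)>0$.
\end{definition}

Let $u$ be admissible. By Lemma \ref{two}, the sets $J_\beta^\circ$ with $\beta\in\Delta(u)$ partition $\bigcup_{\alpha\in\Delta(u)}J_\alpha$. Moreover, for $\alpha,\beta\in\Delta(u)$, the set $J_\beta^\circ$ meets $J_\alpha$ only if $\beta\le\alpha$.

Our inductions will pass from $\PP^n$ to $\PP^{n-\rho(\beta)}$, keeping the same points of $\PP^1$. For $\alpha=(I,t)\ge\beta=(I',t')$ define
\[
\alpha/\beta=(I\sd I',\ t-t'-|I'\setminus I|),\qquad u/\beta=(k_\beta(u),\lambda,a'_1,\dots,a'_s),
\]
where $a'_i=\lambda-a_i$ for $i\in I'$, and $a'_i=a_i$ otherwise. The map $u\mapsto u/\beta$ is an automorphism of $\ZZ^{s+2}$. The map $\alpha\mapsto\alpha/\beta$ is an order isomorphism from the labels $\alpha\ge\beta$ onto all labels. One checks directly that
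\begin{equation}\label{quotient}
\rho(\alpha/\beta)=\rho(\alpha)-\rho(\beta),\qquad k_{\alpha/\beta}(u/\beta)=k_\alpha(u),\qquad\eps(u/\beta)=\eps(u),
\end{equation}
where $\eps(u/\beta)$ is computed in dimension $n-\rho(\beta)$. In particular, if $u$ is admissible and $\beta\in\Delta(u)$, then $u/\beta$ is admissible.

For $n\ge2$, let $\LL(u)$ be the system of forms of degree $d$ with multiplicity at least $d-a_i$ at each $p_i$ and at least $d-\lambda$ along $C$. For the following lemma compare \cite[Lemma 4.1]{BDP2} and \cite{LPS}.

\begin{lemma}[Base Locus Lemma]\label{BLL}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] Every member of $\LL(u)$ has multiplicity at least $k_\alpha(u)$ along $J_\alpha$.
\item[(b)] Let $\LL=\LL_{n,d}(m_1,\dots,m_s)$ be non-empty. There is a least integer $k=k_C\ge0$ such that
\begin{equation}\label{kC}
nd-(n+2)k-\sum_i\max(m_i-k,0)\ge0.
\end{equation}
Put $\lambda=d-k_C$ and $a_i=d-\max(m_i,k_C)$. Then $u$ is admissible and $\LL=\LL(u)$. If $k_C>0$, then $\eps(u)<s-n-2$.
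\end{enumerate}
\end{lemma}

\begin{proof}
(a) A form $F$ of degree $d$ has multiplicity at least $d-a$ at $z$ if and only if $\partial_z^{a+1}F=0$. If also $\partial_{z'}^{a'+1}F=0$, then $\partial_{z+z'}^{a+a'+1}F=0$. Apply this to a general point of $J_\alpha$.

(b) The conormal bundle of $C$ is $\OO_{\PP^1}(-n-2)^{\oplus(n-1)}$. If $F\in\LL$ has multiplicity exactly $k$ along $C$, its leading term is therefore a non-zero section of a sum of copies of $\OO_{\PP^1}(nd-(n+2)k)$. It vanishes to order at least $m_i-k$ at $p_i$, so $k$ satisfies \eqref{kC}. Hence $k_C$ exists and $\LL=\LL(u)$. The left side of \eqref{kC} equals $\eps(u)$ for $k=k_C$. For $k=k_C-1$ it is at least $\eps(u)+n+2-s$, which gives the last assertion. Admissibility now follows from (a), as $\LL$ is non-empty.
\end{proof}

\subsection{Hankel determinants}
Let $S\subseteq\{1,\dots,s\}$, and let $\kappa\ge0$ be an integer with $|S|+2\kappa\le n+2$. The \emph{type} $\gamma=[\kappa,S]$ is the vector with $d=\kappa$, $\lambda=1$, $a_i=0$ for $i\in S$, and $a_i=1$ for $i\notin S$. Thus
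\[
k_\alpha(\gamma)=\kappa-t-|I\setminus S|,\qquad\eps(\gamma)=n+2-2\kappa-|S|.
\]
If $\beta=(I,t)$ and $k_\beta(\gamma)\ge0$, then $\gamma/\beta$ is the type $[k_\beta(\gamma),S\sd I]$.

For $0\ne g\in R_{\eps(\gamma)}$, let $G_{\gamma,g}(z)$ be the determinant of the bilinear form
\begin{equation}\label{bilinear}
(v,v')\longmapsto z(g\ell_Svv')\qquad\text{on }R_{\kappa-1}.
\end{equation}
It is a non-zero form of degree $\kappa$ on $\PP^n$, equal to $1$ if $\kappa=0$. If $\eps(\gamma)=0$ we take $g=1$ and write $G_\gamma$. In a statement about a given point, ``general $g$'' refers to a dense open set which may depend on that point.

\begin{lemma}\label{hankel}
Let $\gamma=[\kappa,S]$, and let $\beta=(I,t)$ satisfy $1\le\rho(\beta)\le n$.
\begin{enumerate}
\item[(a)] Let $Q\ell_I$ be a minimal form for $z$, with label $\beta$. If $k_\beta(\gamma)\ge0$ and $g$ is prime to $Q\ell_I$, then the term of lowest order in $\xi$ of $G_{\gamma,g}(z+\xi)$ is a non-zero multiple of $G_{\gamma/\beta,g}(\xi\cdot Q^2\ell_I)$.
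\item[(b)] For general $g$, the multiplicity of $G_{\gamma,g}$ along $J_\beta$ is $\max(k_\beta(\gamma),0)$.
\item[(c)] If $\kappa\ge1$ and $z\notin J_{(S,\kappa-1)}$, then $G_{\gamma,g}(z)\ne0$ for general $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $k=k_\beta(\gamma)$ and $P_1=Q\ell_{I\setminus S}$, so that $\deg P_1=\kappa-k$. An element $v$ lies in the kernel of \eqref{bilinear} if and only if $z\cdot g\ell_Sv=0$. For $v\ne0$ we have
\[
\deg\lcm(Q\ell_I,g\ell_Sv)\le(n-\kappa+1)+\deg P_1\le n+1.
\]
So by \eqref{divides} the condition is $Q\ell_I\mid g\ell_Sv$, that is, $P_1\mid v$. The kernel is thus $P_1R_{k-1}$. Up to a non-zero factor, the lowest term of the determinant is the determinant of the form defined by $\xi$ on this kernel. It remains to note that $g\ell_SP_1^2=Q^2\ell_I\cdot g\ell_{S\sd I}$.

(b) If $k_\beta(\gamma)\ge0$, use (a). Otherwise write a general point of $J_\beta$, in an affine coordinate, as $z(\phi)=\sum w_x\phi(x)$, summed over the roots of $Q\ell_I$. The Cauchy--Binet formula gives
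\begin{equation}\label{CB}
G_{\gamma,g}(z)=\sum_{|T|=\kappa}\ \prod_{x\in T}w_x\,g(x)\ell_S(x)\prod_{\{x,x'\}\subseteq T}(x-x')^2,
\end{equation}
where $T$ runs over sets of roots. This is not identically zero, because $g\ell_S\ne0$ at $t+|I\setminus S|>\kappa$ of the roots.

(c) The functional $z'=z\cdot\ell_S\in R_m^*$, with $m=n-|S|$, is killed by no form of degree $\kappa-1$. If $m=2\kappa-2$ this is the claim. If $m>2\kappa-2$, then by \eqref{divides} at most one form of degree $\kappa$ kills $z'$. Choose a linear form $l$ not dividing it. Then $z'\cdot l$ is again killed by no form of degree $\kappa-1$, and we repeat the argument.
\end{proof}

\begin{lemma}[Decomposition Lemma]\label{decomposition}
Let $u$ be admissible, and let $z$ lie on no $J_\alpha$ with $\alpha\in\Delta(u)$. Then $u$ is a sum of types $\gamma_1,\dots,\gamma_\lambda$ such that $G_{\gamma_j,g_j}(z)\ne0$ for general $g_j$.
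\end{lemma}

\begin{proof}
If $\lambda=0$ then $u=0$, so assume $\lambda\ge1$. Write $k_P$ for $k_\alpha$ when $P$ has label $\alpha$. By hypothesis $k_P(u)\le0$ for every minimal form $P$ of $z$.

Suppose $\eps(u)>0$. By Lemma \ref{two}, at most one minimal form has $k_P(u)=0$. Mark a new point which is not a root of that form, with $a_{s+1}=\lambda-1$. This lowers $\eps$ by one and preserves all the inequalities $k_P\le0$. A decomposition of the new vector gives one of $u$, once the factor $\ell_{s+1}$ is absorbed in some $g_j$. So we may assume $\eps(u)=0$.

For an arbitrary set $S\subseteq\{1,\dots,s\}$ put $\kappa(S)=(n+2-|S|)/2$. Consider the following family of functions of $S$. It has one member for each minimal form $P$ of $z$, with label $(I,t)$, and one further member:
\[
f_P(S)=\kappa(S)-t-|I\setminus S|,\qquad f_0(S)=-\kappa(S).
\]
They have three properties.
\begin{enumerate}
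\item Each takes values in $\kappa(S)+\ZZ$, and changes by $\pm\frac12$ when an index is toggled in $S$. The sign depends only on the function, the index and the direction of the toggle.
\item The sum of two distinct members is everywhere $\le0$. This is clear if one of them is $f_0$, and follows from Lemma \ref{two}(b) otherwise.
\item If $\kappa(S)\notin\ZZ$, some member is positive at $S$. Indeed $f_0(S)>0$ if $\kappa(S)<0$. Otherwise $z\in J_{(S,\kappa(S)-1/2)}=\PP^n$, and Lemma \ref{two}(a) applies.
\end{enumerate}
Call $S$ \emph{bad} if some member $f$ is positive at $S$. By (2) this member is unique, and we put $\delta(S)=f(S)$. Put $\delta(S)=0$ if $S$ is not bad. By (1) and (3), $\delta(S)\in\kappa(S)+\ZZ$. By (2), a toggle which lowers the positive member at a bad set lowers $\delta$ by $\frac12$.

Choose sets $S_1,\dots,S_\lambda$ such that each $i$ lies in exactly $\lambda-a_i$ of them, with $\sum\delta(S_j)$ as small as possible. Since $\eps(u)=0$, we have $\sum\kappa(S_j)=d$. Hence $\sum\delta(S_j)$ is an integer, and $\sum_jf(S_j)\le0$ for every member $f$. Toggling an index of $S_1\sd S_2$ in both $S_1$ and $S_2$ gives another allowed choice.

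In any optimal choice, all bad sets have the same positive member. Indeed, suppose $f_1(S_1)>0$ and $f_2(S_2)>0$ for distinct members $f_1,f_2$. Then $f_1(S_2)<0$, so more than half of the indices in $S_1\sd S_2$ lower $f_1$ when toggled in $S_1$. Likewise more than half lower $f_2$ when toggled in $S_2$. An index with both properties improves the choice.

Now suppose that $S_1$ is bad, with positive member $f$. Some set, say $S_2$, has $f(S_2)<0$. It is not bad, so $\kappa(S_2)\in\ZZ$ and $f(S_2)\le-1$. Toggle in both sets an index of $S_1\sd S_2$ which lowers $f(S_1)$. Then $\delta(S_1)$ drops by $\frac12$ and $\delta(S_2)$ becomes $\frac12$, so the new choice is still optimal. The positive member at the new $S_2$ is not $f$. As $\sum\delta(S_j)$ is an integer, there is another bad set, and its positive member is $f$. This contradicts the previous paragraph.

So no $S_j$ is bad. Then $\kappa_j=\kappa(S_j)$ is a non-negative integer, and $z\notin J_{(S_j,\kappa_j-1)}$ if $\kappa_j\ge1$, by Lemma \ref{two}(a). We conclude by Lemma \ref{hankel}(c).
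\end{proof}

\section{Blowing up the joins}\label{sec-blow}

\subsection{Construction and notation}
Let $u$ be admissible. Put $X_{(-1)}=\PP^n$. For $0\le r\le n-1$, let $X_{(r)}$ be the blow-up of $X_{(r-1)}$ along the strict transforms $\wt J_\alpha$ of the $r$-dimensional joins with $\alpha\in\Delta(u)$. Thus $\wt J_\alpha$ always denotes a subvariety of $X_{(\dim J_\alpha-1)}$. Let $E_\alpha$ be the exceptional divisor over it, or any later strict transform of that divisor. If $J_\alpha$ is a hypersurface, then $E_\alpha=\wt J_\alpha$. With $H$ the hyperplane class, put
\[
D_{(r)}=dH-\sum_{\alpha\in\Delta(u),\ \dim J_\alpha\le r}k_\alpha(u)E_\alpha,\qquad X_u=X_{(n-1)},\qquad \wt D_u=D_{(n-1)}.
\]
We write $\wt G_{\gamma,g}$ for the strict transform of the hypersurface $G_{\gamma,g}=0$.

A \emph{frame} for $\alpha=(I,t)$ is a collection of types $\gamma_j=[\kappa_j,S_j]$ with $k_\alpha(\gamma_j)=1$ and $\eps(\gamma_j)=0$, such that the forms $\ell_{S_j\sd I}$ are a basis of $R_{n-\rho(\alpha)}$. Frames exist, because the $\ell_T$ with $|T|=m$ span $R_m$ whenever $m<s$. The number of types in a frame is the codimension of $J_\alpha$. If $\beta<\alpha$, the types $\gamma_j/\beta$ form a frame for $\alpha/\beta$.

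\begin{proposition}\label{tower}
The centres of each blow-up are smooth and disjoint, and the $E_\alpha$ have simple normal crossings. For $\alpha=(I,t)$ and $\beta$ in $\Delta(u)$ the following hold.
\begin{enumerate}
\item[(a)] Let $z\in J_\beta^\circ$ and $r\ge\dim J_\beta$. The reduced fibre $\Phi\subseteq E_\beta$ of $X_{(r)}$ over $z$ is the space $X_{(r-\rho(\beta))}$ attached to $u/\beta$. For $\alpha>\beta$ with $\dim J_\alpha\le r$, and for $k_\beta(\gamma)\ge0$ and general $g$, we have
\[
E_\alpha|_\Phi=E_{\alpha/\beta},\qquad \wt G_{\gamma,g}|_\Phi=\wt G_{\gamma/\beta,g}.
\]
\item[(b)] In the situation of \textup{(a)}, if $\alpha>\beta$ and $\dim J_\alpha=r+1$, then $\wt J_\alpha$ meets $\Phi$ transversally along $\wt J_{\alpha/\beta}$.
\item[(c)] Let $y\in\wt J_\alpha$ and let $(\gamma_j)$ be a frame for $\alpha$. The $\wt G_{\gamma_j}$ cut out $\wt J_\alpha$ near $y$. Their equations and those of the exceptional divisors through $y$ have independent differentials. These exceptional divisors have labels smaller than $\alpha$.
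\item[(d)] A point of $X_{(\dim J_\alpha-1)}$ which lies on $\wt G_{[t+1,I],g}$ for general $g$ lies on $\wt J_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$, and then on $r$, working over one point $z\in J_\beta^\circ$ at a time. Only centres with labels $\ge\beta$ meet the fibre over $z$. Let $Q\ell_{I'}$ be the minimal form of $z$ with label $\beta=(I',t')$.

By Lemma \ref{hankel}(a), the equations of a frame for $\beta$ vanish on $J_\beta$ and have independent differentials at $z$. So $J_\beta$ is smooth at $z$, (c) holds there, and $\xi\mapsto\xi\cdot Q^2\ell_{I'}$ identifies the normal space with $R_{n-\rho(\beta)}^*$. Lemma \ref{hankel}(a,b) now gives (a) for $r=\dim J_\beta$.

Assume (a) at step $r$, and let $\alpha>\beta$ with $\dim J_\alpha=r+1$. We have $\wt J_\alpha\subseteq\wt G_{[t+1,I],g}$, and $[t+1,I]/\beta$ is the type that (d) attaches to $\alpha/\beta$. So (d) for $u/\beta$ gives $\wt J_\alpha\cap\Phi\subseteq\wt J_{\alpha/\beta}$.

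Let $y\in\wt J_\alpha\cap\Phi$. By (c) for $u/\beta$, the equations of the $\wt G_{\gamma_j}$ and of the exceptional divisors through $y$ other than $E_\beta$ have independent differentials on $\Phi$. Since $\Phi\subseteq E_\beta$ and $E_\beta$ is smooth, they remain independent together with the equation of $E_\beta$. Thus $\bigcap\wt G_{\gamma_j}$ is smooth at $y$, of the same dimension as its subvariety $\wt J_\alpha$. The assertion on labels is inherited from $u/\beta$. This proves (c).

It follows that $\wt J_\alpha\cap\Phi$ is open and closed in the irreducible variety $\wt J_{\alpha/\beta}$. It is non-empty since $z\in J_\alpha$, and (b) follows. Distinct centres are disjoint, because their traces on each $\Phi$ are.

By (b), the next blow-up restricts to the blow-up of $\Phi$ along the $\wt J_{\alpha/\beta}$. The multiplicities of $\wt G_{\gamma,g}$ along $\wt J_\alpha$ and of $\wt G_{\gamma/\beta,g}$ along $\wt J_{\alpha/\beta}$ agree, by \eqref{quotient} and Lemma \ref{hankel}(b). This gives (a) at step $r+1$. Normal crossings are preserved by (c).

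Finally, a point as in (d) lies over $J_\alpha$ by Lemma \ref{hankel}(c), hence over some $J_\beta^\circ$ with $\beta\le\alpha$. If $\beta=\alpha$ we are done. Otherwise use (a), then (d) for $u/\beta$, and then (b).
\end{proof}

In particular, the order of a form along $E_\alpha$ is its multiplicity along $J_\alpha$. For $n\ge2$, Lemma \ref{BLL}(a) shows that the sections of $\wt D_u$ are the forms of $\LL(u)$.

\begin{proposition}\label{free}
The divisor $\wt D_u$ is base point free. It is generated by the products $\prod_jG_{\gamma_j,g_j}$ with $\sum\gamma_j=u$.
\end{proposition}

\begin{proof}
For general $g_j$ such a product is a section of $\wt D_u$, with divisor
\begin{equation}\label{divisor}
\sum_j\wt G_{\gamma_j,g_j}+\sum_{\alpha\in\Delta(u)}\sum_j\max(-k_\alpha(\gamma_j),0)\,E_\alpha.
\end{equation}
Let $y\in X_u$ lie over $z$. If $z$ is on none of the centres, apply Lemma \ref{decomposition}. Otherwise $z\in J_\beta^\circ$ with $\beta\in\Delta(u)$, and $y\in\Phi=X_{u/\beta}$. By induction on $n$, there is a decomposition $u/\beta=\sum\gamma_j'$ whose divisor misses $y$ for general $g_j$. Write $\gamma_j'=\gamma_j/\beta$. The $\gamma_j$ are types with sum $u$ and $k_\beta(\gamma_j)\ge0$. By Proposition \ref{tower}(a), their divisor \eqref{divisor} restricts on $\Phi$ to that of the $\gamma'_j$, so it misses $y$.
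\end{proof}

\subsection{The geometry of the centres}
Put $\sigma=s-n-2\ge1$. Fix $\alpha=(I,t)\in\Delta(u)$, and let $r=\dim J_\alpha$ and $N=\sigma+r-1$. Define
\[
B=\{(Q,\zeta)\in\PP^t\times\PP^N:\ \zeta\cdot Q\ell_I=0\},\qquad Q\in R_t,\ \zeta\in R_N^*.
\]
This is a $\PP^{t+|I|-1}$-bundle over $\PP^t$. It is a complete intersection of $\sigma+t-1$ divisors of bidegree $(1,1)$. For $t=0$ we have $B=\PP^r$, and the map below is the standard Cremona transformation, as in \cite[Lemma 4.3]{BDP}.

\begin{proposition}\label{centre}
There is a birational morphism $\psi:\wt J_\alpha\to B$ such that the conormal bundle of $\wt J_\alpha$ is $\psi^*\OO(0,1)^{\oplus(n-r)}$ and
\[
D_{(r-1)}|_{\wt J_\alpha}=\psi^*\OO(\eps(u),-k_\alpha(u)).
\]
\end{proposition}

\begin{proof}
For $v\in\ZZ^{s+2}$ with first coordinate $d(v)$, put
\[
\theta(v)=\Big(d(v)H-\sum_{\beta\in\Delta(u),\ \beta<\alpha}k_\beta(v)E_\beta\Big)\Big|_{\wt J_\alpha}\in\Pic(\wt J_\alpha).
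\]
This is linear in $v$, and $\theta(u)=D_{(r-1)}|_{\wt J_\alpha}$ by Proposition \ref{tower}(c). Each $G_{\gamma,g}$ defines a section of $\theta(\gamma)$.

\smallskip
\emph{Step 1: the sections on $J_\alpha^\circ$.} Let $z\in J_\alpha^\circ$ have minimal form $P=Q\ell_I$. Choose an affine coordinate $x$ in which the $p_i$ and the roots of $Q$ are finite, and take $Q$ and the $\ell_i$ monic. Write $\Res$ for the sum of the residues at the roots of $P$. Then $z(\phi)=\Res(\phi A/P)$ for a unique $A\in\CC[x]/(P)$, and $A$ is invertible because $P$ is minimal. Define
\[
\mu=\prod_{Q(x)=0}A(x),\qquad \mu_i=\begin{cases}A(p_i)&i\in I,\\ Q(p_i)&i\notin I,\end{cases}\qquad z^\vee(\phi)=\Res\frac{\phi}{A\,\ell_{I^c}\,P}\quad(\phi\in R_N).
\]
All of these are non-zero; for $z^\vee$ this uses $\deg P\le N+1$. Moreover $(Q,z^\vee)\in B$.

For $\gamma=[\kappa,S]$, the form \eqref{bilinear} is $\Res(vv'A_1/P_1)$, with $P_1=Q\ell_{I\setminus S}$ and $A_1=Ag\ell_{S\setminus I}$. If $\kappa=\deg P_1$, its determinant is $\pm\prod_{P_1(x)=0}A_1(x)$. If $\kappa=\deg P_1-1$, it is this product times $\pm\Res(1/A_1P_1)$. Both formulas follow from \eqref{CB} when $P$ has simple roots, and in general by continuity. So, up to non-zero constants,
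\begin{align}
G_{\gamma,g}(z)&=\mu\prod_{i\in S\sd I}\mu_i\cdot\prod_{Q(x)=0}g(x)&&\text{if }k_\alpha(\gamma)=0,\ g\text{ general},\label{k0}\\
G_\gamma(z)&=\mu\prod_{i\in S\sd I}\mu_i\cdot z^\vee(\ell_{(S\sd I)^c})&&\text{if }k_\alpha(\gamma)=-1,\ \eps(\gamma)=0.\label{k1}
\end{align}
Every set $T$ of $N$ indices occurs as $(S\sd I)^c$ in \eqref{k1}, unless $t=0$ and $T\supseteq I$, in which case $z^\vee(\ell_T)=0$. The forms $\ell_T$ span $R_N$, because $N<s$.

\smallskip
\emph{Step 2: non-vanishing.} Let $y\in\wt J_\alpha$. We claim that each section \eqref{k0} is non-zero at $y$ for general $g$, and that some section \eqref{k1} is non-zero at $y$. Over $J_\alpha^\circ$ this follows from Step 1. Let $y$ lie over $J_\beta^\circ$ with $\beta<\alpha$. If $k_\beta(\gamma)\ge0$, Proposition \ref{tower}(a,b) shows that the section $G_{\gamma,g}$ vanishes at $y$ exactly when the section $G_{\gamma/\beta,g}$ on $\wt J_{\alpha/\beta}$ does. Now $k_\alpha(\gamma)=0$ implies $k_\beta(\gamma)\ge0$, and every type in dimension $n-\rho(\beta)$ is of the form $\gamma/\beta$ with $k_\beta(\gamma)\ge0$. The claim follows by induction on $n$.

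\smallskip
\emph{Step 3: the morphism.} By Step 2, $G_\gamma$ trivializes $\theta(\gamma)$ whenever $k_\alpha(\gamma)=\eps(\gamma)=0$. For these types $S\sd I$ is an arbitrary set of $n+1-r$ indices, and $0<n+1-r<s$. Passing to the coordinates $v/\alpha$, we see that they generate the kernel of the surjection $(\eps,k_\alpha):\ZZ^{s+2}\to\ZZ^2$. Hence there are classes $\eta$ and $\nu$ with
\[
\theta(v)=\eps(v)\,\eta-k_\alpha(v)\,\nu.
\]
Fix a type with $k_\alpha(\gamma)=0$ and $\eps(\gamma)=1$, and let $g$ vary. The sections \eqref{k0} of $\eta$ have no common zero, and their ratios are, up to constants, ratios of values of $Q$. So $z\mapsto Q$ extends to a morphism $\wt J_\alpha\to\PP^t$ which pulls $\OO(1)$ back to $\eta$.

The sections \eqref{k1} become sections of $\nu$ by means of the trivializations above. By \eqref{k0}, these trivializations cancel the factors $\mu_i$ in the ratio of any two of them. So the ratios are, up to constants, those of the $z^\vee(\ell_T)$. By Step 2, $z\mapsto z^\vee$ extends to a morphism to $\PP^N$ which pulls $\OO(1)$ back to $\nu$. The morphism $\psi=(Q,z^\vee)$ is birational, since $Q$ and $z^\vee$ determine $A$ up to a scalar and $\dim B=r$.

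Finally, by Proposition \ref{tower}(c), a frame splits the normal bundle of $\wt J_\alpha$ as a sum of $n-r$ line bundles $\theta(\gamma_j)=-\nu$.
\end{proof}

\section{The cohomology of the strict transforms}\label{sec-main}

\subsection{The main theorem}
Let $n\ge2$, and let $s$ now be arbitrary. Let $\LL=\LL_{n,d}(m_1,\dots,m_s)$ be a non-empty linear system based at distinct points of $C$, and let $k_C$ be the least $k\ge0$ satisfying \eqref{kC}. By Lemma \ref{BLL}, replacing each $m_i$ by $\max(m_i,k_C)$ does not change $\LL$, and we do so. For $\alpha=(I,t)$ and $r=|I|+2t-1$, put
\[
k_\alpha=t\,k_C+\sum_{i\in I}m_i-(t+|I|-1)d.
\]
Let $\Delta$ be the set of non-trivial labels with $k_\alpha>0$. Define the \emph{contribution} of $\alpha\in\Delta$ by $q_\alpha=\binom{n+k_\alpha-r-1}{n}$ if $t=0$, and by
\begin{equation}\label{q}
q_\alpha=\sum_{j=0}^t\binom{\sigma+t-1}{t-j}\binom{e+j-1}{j}\binom{n+k_\alpha-r-1}{n-j}
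\end{equation}
if $t\ge1$. Here $\sigma=s-n-2$, the integer $e$ is the remainder of $\sum m_i-nd-1$ modulo $\sigma$, and $\binom{-1}{0}=1$. Labels with $t\ge1$ occur only if $k_C>0$, and then $\sigma\ge1$.

\begin{theorem}\label{main}
Let $\LL$ be any non-empty linear system in $\PP^n$ with multiple points on a rational normal curve. Blow up the joins $J_\alpha$, $\alpha\in\Delta$, in order of increasing dimension. Let $D_{(r)}$ be the strict transform of the general member of $\LL$ after those of dimension at most $r$ have been blown up, and let $\wt D=D_{(n-1)}$.
\begin{enumerate}
\item[(i)] All centres are smooth and $\wt D$ is base point free. The base locus of $\LL$ is the union of the $J_\alpha$, $\alpha\in\Delta$, and the multiplicity along $J_\alpha$ is exactly $k_\alpha$.
\item[(ii)] $h^i(\wt D)=0$ for all $i\ge1$.
\item[(iii)] For $0\le r\le n-1$ we have $h^i(D_{(r)})=0$ for $i\ne0,r+1$, and
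\[
h^{r+1}(D_{(r)})=\sum_{\alpha\in\Delta,\ \dim J_\alpha>r}(-1)^{\dim J_\alpha-r-1}q_\alpha.
\]
\end{enumerate}
\end{theorem}

Any $s\le n+3$ general points lie on a rational normal curve. For $s\le n+2$ we have $k_C=0$, and we recover \cite[Theorem 4.6]{BDP} for these points. For $s=n+3$ we have $\sigma=1$ and $e=0$, which gives the following.

\begin{corollary}\label{n+3}
Question \ref{question} has an affirmative answer for $n+3$ general points of $\PP^n$. In this case every join of dimension $r$ and multiplicity $k$ in the base locus, linear or not, has contribution $\binom{n+k-r-1}{n}$.
\end{corollary}

The case $r=0$ of (iii) gives
\[
h^0(\LL)=\binom{n+d}{n}+\sum_{\alpha=(I,t)\in\Delta}(-1)^{|I|}q_\alpha.
\]
This number was first computed in \cite{LPS}. We do not use that result, and the theorem realizes each term of the sum as the dimension of a cohomology group.

\subsection{Proof of the main theorem}
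If $s<n+3$ we add points of multiplicity zero, which does not change $\Delta$. So we may assume $s\ge n+3$ and use the previous sections. The proof rests on two propositions.

We will use the Kawamata--Viehweg theorem in the following form \cite[Section 9.1.C]{La}. Let $Y$ be smooth and projective, and let $E$ be an integral divisor with $E\sim_{\mathbb Q}K_Y+\Theta+M$, where $M$ is nef and big and $\Theta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(Y,E)=0$ and $R^if_*\OO(E)=0$ for all $i\ge1$ and every morphism $f$ to a projective variety. We will also use Kov\'acs' criterion \cite{Ko}: if $f:Y\to Z$ is a resolution of a normal variety and $\OO_Z\to Rf_*\OO_Y$ has a left inverse, then $Z$ has rational singularities.

\begin{proposition}\label{vanishing}
If $n\ge2$ and $u$ is admissible, then $h^i(X_u,\wt D_u)=0$ for $i\ge1$.
\end{proposition}

\begin{proof}
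For admissible $v$, let $M_v$ be the pull-back of $\wt D_v$ to any smooth projective model dominating $X_v$. By Proposition \ref{free} it is the moving part of $\LL(v)$, and it is base point free. Its cohomology does not depend on the model, and $M_{jv}=jM_v$.

Consider the vector
\[
u_0=(s(n+1),\ 2s+1,\ 2s,\dots,2s).
\]
We have $\eps(u_0)=s+n+2$ and $k_\alpha(u_0)=s(n+1-2|I|-2t)-t$. Hence both $u_0$ and $u_0-(1,\dots,1)$ are admissible. So $\LL(u_0)$ contains the products of a fixed non-zero form with all linear forms, and $M_{u_0}$ is big. For the same reason $M_{ju+u_0}$ is big for $j\ge0$.

We claim that
\begin{equation}\label{additive}
M_{(j+1)u+u_0}=M_u+M_{ju+u_0}\qquad\text{for }j\gg0.
\end{equation}
Take any prime divisor over $\PP^n$, and let $o_\gamma$ be the order of a general $G_{\gamma,g}$ along it. By Proposition \ref{free} and homogeneity, the order of $\LL(v)$ along it is the minimum of $\sum c_\gamma o_\gamma$ over all expressions $v=\sum c_\gamma\gamma$ with rational $c_\gamma\ge0$. The value of this linear program is linear in $v$ on each closed chamber of the finite arrangement of hyperplanes spanned by types. This arrangement does not depend on the prime divisor, and $u$ and $ju+u_0$ lie in a common closed chamber for $j\gg0$. This proves \eqref{additive}. Fix such a $j$ and put $u_1=(j+1)u+u_0$.

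The canonical class of $X_{u_0}$ is $-(n+1)H+\sum(n-\rho(\alpha))E_\alpha$. Therefore
\[
K_{X_{u_0}}+\tfrac1s\wt D_{u_0}\sim_{\mathbb Q}\Gamma_0:=\sum_{\alpha=(I,t)\in\Delta(u_0)}\big(|I|-1+\tfrac ts\big)E_\alpha.
\]
All coefficients exceed $-1$. The labels of the points $p_i$ and of $C$ belong to $\Delta(u_0)$, and their coefficients are $\le0$. If $J_\alpha$ is a hypersurface, its coefficient is $-k_\alpha(u_0)/s<0$.

Let $Y$ be a log resolution of $(X_{u_0},\Gamma_0)$ which also dominates $X_u$, $X_{ju+u_0}$ and $X_{u_1}$. Let $\Gamma$ be the sum of $K_{Y/X_{u_0}}$ and the pull-back of $\Gamma_0$, so that $\Gamma\sim_{\mathbb Q}K_Y+\frac1sM_{u_0}$. Since $\Gamma_0$ has simple normal crossings, the coefficients of $\Gamma$ also exceed $-1$. Thus $E=\lceil\Gamma\rceil$ is effective and exceptional over $\PP^n$, and it does not contain the divisors $E_\alpha$ belonging to the $p_i$ or to $C$. A section of $lM_{u_1}+E$ is therefore a form in $\LL(lu_1)$. That is,
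\begin{equation}\label{nomore}
H^0(lM_{u_1}+E)=H^0(lM_{u_1})\qquad\text{for all }l\ge1.
\end{equation}

Let $f:Y\to Z$ be the birational morphism onto a normal variety defined by a large multiple of $M_{u_1}$. By \eqref{nomore}, $f_*\OO(E)=\OO_Z$. By the Kawamata--Viehweg theorem, $R^if_*\OO(E)=0$ for $i\ge1$. So the composition $\OO_Z\to Rf_*\OO_Y\to Rf_*\OO(E)$ is an isomorphism, and $Z$ has rational singularities.

By \eqref{additive}, the free divisor $M_u$ has degree zero on the curves contracted by $f$. The morphism that it defines factors through $Z$, so $M_u=f^*M$ for a line bundle $M$ on $Z$. For $i\ge1$ we obtain
\[
H^i(Y,M_u)=H^i(Z,M)=H^i(Y,M_u+E)=0,
\]
again by the Kawamata--Viehweg theorem.
\end{proof}

From now on $u$ is the vector attached to $\LL$ in Lemma \ref{BLL}. Thus $k_\alpha=k_\alpha(u)$ and $\Delta=\Delta(u)$.

\begin{proposition}\label{layers}
Let $\alpha\in\Delta$ with $r=\dim J_\alpha\ge1$, and let ${\mathcal I}$ be the ideal of $\wt J_\alpha$ in $X_{(r-1)}$. The sheaf ${\mathcal Q}_\alpha=\OO(D_{(r-1)})\otimes\OO/{\mathcal I}^{k_\alpha}$ has cohomology only in degree $r$, of dimension $q_\alpha$.
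\end{proposition}

\begin{proof}
Put $\eps=\eps(u)$ and $k=k_\alpha$, and filter ${\mathcal Q}_\alpha$ by the powers of ${\mathcal I}$. By Proposition \ref{centre}, the $j$-th graded piece, $0\le j<k$, is a sum of $\binom{n-r-1+j}{j}$ copies of $\psi^*\OO(\eps,j-k)$. Since $\psi$ is a birational morphism of smooth varieties, we may compute the cohomology on $B$.

If $t=0$ then $B=\PP^r$, only $H^r$ occurs, and its total dimension is
\[
\sum_j\binom{n-r-1+j}{j}\binom{k-j-1}{r}=\binom{n+k-r-1}{n}.
\]

Let $t\ge1$. Then $k_C>0$, so $0\le\eps\le\sigma-1$ by Lemma \ref{BLL}. Since $\eps=\sigma k_C-(\sum m_i-nd)$, we have $e=\sigma-1-\eps$. Put $c=\sigma+t-1$. For $l\ge1$, the $i$-th term of the Koszul resolution of $\OO_B(\eps,-l)$ on $\PP^t\times\PP^N$ is a sum of $\binom ci$ copies of $\OO(\eps-i,-l-i)$. If $i\le\eps$, this has cohomology only in degree $N$, and $N-i\ge r$. If $i>\eps$, it has cohomology only in degree $N+t$, and $N+t-i\ge N+t-c=r$. As $\dim B=r$, the sheaf $\OO_B(\eps,-l)$ has cohomology only in degree $r$. Hence so does ${\mathcal Q}_\alpha$.

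We now take Euler characteristics. Writing $[y^t]$ for the coefficient of $y^t$, we have $\chi(\OO_{\PP^t}(m))=[y^t](1+y)^{m+t}$ for every $m\in\ZZ$. Since $c\le N$, the resolution gives
\begin{align*}
\sum_{l\ge1}h^r(\OO_B(\eps,-l))\,x^l
&=(-1)^{N-r}\Big(\frac{x}{1-x}\Big)^{N+1}[y^t]\,(1+y)^{\eps+t}\Big(1-\frac1{x(1+y)}\Big)^c\\
&=(-1)^t\frac{x^{N+1-c}}{(1-x)^{N+1}}\,[y^t]\,(1+y)^{-e}(1-x-xy)^c\\
&=\sum_{j=0}^t\binom{c}{t-j}\binom{e+j-1}{j}\Big(\frac{x}{1-x}\Big)^{r+1-j}.
\end{align*}
Multiplying by $(1-x)^{-(n-r)}$ and taking the coefficient of $x^k$ yields \eqref{q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemma \ref{BLL} and Propositions \ref{tower} and \ref{free}. In particular, the strict transforms of the general member have the classes $D_{(r)}$ of Section \ref{sec-blow}. Part (ii) is Proposition \ref{vanishing}.

For (iii), let $r\ge1$ and let $\pi:X_{(r)}\to X_{(r-1)}$ be the blow-up. Its centres are smooth and disjoint. So $\OO(D_{(r)})$ has no higher direct images, and there is an exact sequence
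\[
0\to\pi_*\OO(D_{(r)})\to\OO(D_{(r-1)})\to\bigoplus_{\dim J_\alpha=r}{\mathcal Q}_\alpha\to0.
\]
By Proposition \ref{layers}, $H^i(D_{(r)})=H^i(D_{(r-1)})$ for $i\ne r,r+1$. Therefore, for every $r\ge0$, we have $H^i(D_{(r)})=H^i(D_{(0)})=0$ if $i\ge r+2$, and $H^i(D_{(r)})=H^i(\wt D)=0$ if $1\le i\le r$. For $r\ge1$ the long exact sequence now reduces to
\[
0\to H^r(D_{(r-1)})\to\bigoplus_{\dim J_\alpha=r}H^r({\mathcal Q}_\alpha)\to H^{r+1}(D_{(r)})\to0.
\]
The formula follows by descending induction on $r$, starting from $h^n(\wt D)=0$.
\end{proof}

\subsection{Examples}

\begin{example}
For $\LL_{4,10}(6^7)$ we have $k_C=2$. The base locus consists of $C$ and the $21$ lines, all double. So $h^1(D_{(0)})=22$ and $h^0=141$, and $D_{(1)}$ is base point free with no higher cohomology. This confirms the explanation proposed in \cite[Example 6.2]{BDP}.
\end{example}

\begin{example}
For $\LL_{4,6}(4^s)$ with $s\ge7$ we have $k_C=4$, $\sigma=s-6$ and $e=s-7$. The base locus also contains the $\binom s2$ lines, the $s$ cones over $C$ with vertex $p_i$, and the secant cubic, all with multiplicity $2$. The contributions of $C$, of a line, of a cone and of the cubic are $35s-230$, $1$, $s-7$ and $\binom{s-6}{2}$. Hence
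\[
h^3(D_{(2)})=\tbinom{s-6}{2},\qquad h^2(D_{(1)})=s(s-7)-\tbinom{s-6}{2},\qquad h^1(D_{(0)})=35s-209.
\]
Thus $h^0=210-35s+h^1(D_{(0)})=1$, and the only member is twice the cubic.
\end{example}

\section{Concluding remarks}\label{sec-final}

One would like Corollary \ref{n+3} to hold for any number of general points. It already fails for one more point.

\begin{proposition}\label{sharp}
Let $n\ge3$, and consider $\LL=\LL_{n,2}(2^{n-3},1^7)$, based at $n+4$ general points. On every smooth projective model over $\PP^n$ on which the strict transform $\wt D$ is base point free, $h^1(\wt D)=1$.
\end{proposition}

\begin{proof}
Any two such models are dominated by a third, so it is enough to treat one. For $n=3$, the net of quadrics through seven general points has a base scheme of eight reduced points. On their blow-up $X$ we have $h^0(\wt D)=3$, $\chi(\wt D)=10-8=2$, and $h^i(\wt D)=0$ for $i\ge2$. So $h^1(\wt D)=1$.

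For $n>3$, the members of $\LL$ are the cones over such a net, with vertex the span of the double points. Blowing up the vertex and then the eight linear spaces of the base locus gives a $\PP^{n-3}$-bundle over $X$. The strict transform is pulled back from $X$, so it has the same cohomology.
\end{proof}

Hence, for $n\ge3$, the answer to Question \ref{question} is affirmative for all systems with at most $s$ general points if and only if $s\le n+3$. Theorem \ref{main} shows that on a rational normal curve the number of points plays no role. It does not determine which individual systems with $n+4$ or more general points satisfy the vanishing.

\end{document}
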